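\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\te}{\tilde e}

\begin{document}

\title[Extremal tight contact structures]{A short classification of extremal tight contact structures on fibered hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda, Kazez and Mati\'c proved that a surface bundle over the circle with pseudo-Anosov monodromy carries exactly one tight contact structure whose Euler class evaluates on the fiber to its Euler characteristic. We give a short proof of this theorem and of their classification on the thickened fiber. The case-by-case convex decompositions of the original proof are replaced by one lemma on erasing parallel dividing curves and a different choice of cutting annulus. No gluing theorem is needed.
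\end{abstract}

\maketitle

A closed atoroidal 3-manifold carries only finitely many tight contact structures up to isotopy \cite{CGH}, but the finiteness theorem does not say how many. For hyperbolic manifolds which fiber over the circle, Honda, Kazez and Mati\'c \cite{HKM} found the number under a condition on the Euler class. Their work is also an ingredient in Vogel's uniqueness theorem for the contact structure approximating a foliation \cite{V}. We know of no proof other than the original one, and the purpose of this paper is to give a simpler proof.

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 2$ and $I=[0,1]$. We consider tight contact structures $\xi$ on $\Sigma\times I$, or on a $\Sigma$-bundle over the circle, subject to the following condition.

\medskip\noindent
{\bf Extremal condition.} $\langle e(\xi),\Sigma\rangle=\pm(2g-2)$.
\medskip

The two theorems of \cite{HKM} are as follows.

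\begin{thm}\label{product}
Let $\gamma_0,\gamma_1$ be nonseparating curves on $\Sigma$. Fix a characteristic foliation on $\bdry(\Sigma\times I)$ which is divided on $\Sigma\times\{i\}$ by two parallel copies of $\gamma_i$. Assume that the annuli between the copies have the same sign when both ends are oriented as $\Sigma$. Consider the tight contact structures inducing this foliation, up to isotopy rel boundary.
\begin{enumerate}
\item They are all universally tight.
\item If $\gamma_0\neq\gamma_1$, there are exactly four. Their relative Euler classes are Poincar\'e dual to $\pm\gamma_0\pm\gamma_1$, and so distinguish them unless $\gamma_0$ and $\gamma_1$ are homologous up to sign.
\item If $\gamma_0=\gamma_1$, there are exactly five. Three of them, including the $I$-invariant one, have relative Euler class $0$. The classes of the other two are Poincar\'e dual to $\pm2\gamma_0$.
\end{enumerate}
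\end{thm}

\begin{thm}\label{bundle}
Let $M$ be an oriented $\Sigma$-bundle over the circle with pseudo-Anosov monodromy. For each sign in the extremal condition, $M$ carries exactly one tight contact structure up to isotopy. It is universally tight and weakly symplectically fillable, and every contact structure sufficiently $C^0$-close to the fibration, with the corresponding coorientation, is isotopic to it.
\end{thm}

We keep the two-part plan of \cite{HKM}. One part is a base case, which bounds the number of tight structures on $\Sigma\times I$ when $\gamma_0$ and $\gamma_1$ meet once. The other is the ``freedom of choice'' discovered there, which produces convex fibers with any prescribed nonseparating pair of dividing curves. The proof is simplified in three places.

First, the base case is treated in \cite{HKM} by cutting along an annulus which crosses $\gamma_0$ and $\gamma_1$. This leads to several infinite families of dividing sets, each reduced by its own sequence of decompositions, and the case $\gamma_0=\gamma_1$ needs a second such computation. We cut along an annulus which lies in another handle of $\Sigma$ and only touches the dividing curves. There is then a single integer to reduce (Lemma~\ref{annulus}), and the bounds $4$ and $5$ are counts of chord diagrams.

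Second, the reduction rests on Lemma~\ref{erase}, an easy consequence of the bypass rotation introduced later by the same authors \cite{HKM2}. The same lemma replaces the case analysis used in \cite{HKM} to simplify the dividing set of a fiber (Proposition~\ref{find}).

Third, we show that one basic slice contains all the others, with either sign (Proposition~\ref{freedom}). Every model we need can therefore be cut out of a perturbed fibration, and no gluing theorem is required.

The statement of Lemma~\ref{zigzag}, Lemma~\ref{step}, the cancellation of Euler classes in Section~\ref{sec:product}, and the construction of the filling are taken from \cite{HKM}. Their proofs are included, and no result of that paper is assumed.

\medskip\noindent
Our conventions are these.
\begin{enumerate}
\item Contact structures are positive and cooriented. Reversing the coorientation exchanges the two extremal cases, so we assume $\langle e(\xi),\Sigma\rangle=2-2g$.
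\item Curves on $\Sigma$ are simple, closed and essential, and are taken up to isotopy. Diffeomorphisms of $\Sigma$ preserve orientation.
\item $|a\cap b|$ is the geometric intersection number. The curves $a,b$ are \emph{disjoint} if $|a\cap b|=0$, which allows $a=b$, and \emph{dual} if $|a\cap b|=1$. Dual curves are nonseparating.
\item $\Gamma_F$ is the dividing set of a convex surface $F$. The components of $F\setminus\Gamma_F=F_+\sqcup F_-$ are its \emph{regions}. A curve on $F$ is \emph{efficient} if it meets $\Gamma_F$ minimally.
\end{enumerate}

\section{Tools from the theory of bypasses}

\subsection{Standard facts}
We use the following facts about convex surfaces in tight contact manifolds. See \cite{Gi1}, \cite[\S\S3--4]{H1} and \cite[\S2]{HT}.

\begin{itemize}
\item[(C1)] The contact structure near a convex surface $F$ is determined, up to an isotopy of $F$, by $\Gamma_F$ and the signs of the regions. A multicurve on $F$ can be made Legendrian if every component of its complement meets $\Gamma_F$. A surface can be perturbed to be convex if it is closed or has Legendrian boundary with nonpositive twisting. We make these adjustments without comment.

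\item[(C2)] If $F\neq S^2$, no closed dividing curve bounds a disk \cite{Gi2}. The Euler number of $\xi|_F$, relative to the tangent vector of $\bdry F$, is $\chi(F_+)-\chi(F_-)$ \cite{K}.

\item[(C3)] Suppose two convex faces of a 3-manifold meet along a Legendrian circle which contains two endpoints of the dividing set of each. Rounding the edge joins the two positive regions along the circle to each other, and likewise the two negative ones.

\item[(C4)] An arc of attachment $\alpha\subset F$ meets $\Gamma_F$ in its endpoints and in one interior point, which divides it into two \emph{segments}. Orient $\alpha$. Pushing $F$ across a bypass along $\alpha$ cuts the region containing the first segment along that segment. One cut end is then joined, by a band along the second segment, to the region beyond the end of $\alpha$. The other cut end lies on what we call the \emph{free side} of $\alpha$. The layer between the old and new surfaces depends only on the isotopy class of $\alpha$ and the side of $F$ from which the bypass is attached.

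\item[(C5)] Let a convex disk or annulus meet $F$ transversely along a Legendrian boundary component. A $\bdry$-parallel dividing arc, that is, one cutting off a half-disk region, \emph{straddles} one point of $\Gamma_F$. Unless it is the only dividing arc of a disk, it gives a bypass for $F$. The arc of attachment runs along the boundary from the preceding point of $\Gamma_F$ to the following one; if these coincide, the bypass is \emph{degenerate}. An annulus with more dividing endpoints at one end than at the other has a $\bdry$-parallel arc at that end (the Imbalance Principle).

\item[(C6)] A tight contact structure on a ball is determined, up to isotopy rel boundary, by its boundary foliation \cite{E}.
\end{itemize}

\subsection{Slabs}
A \emph{fiber} of $\Sigma\times I$ or of $M$ is a surface isotopic to the standard copy of $\Sigma$, and is identified with $\Sigma$ by the isotopy. Let $F$ be a convex fiber of an extremal tight structure. By (C2), $\chi(F_-)=0$ and no region is a disk, so $F_-$ is a nonempty union of essential annuli. If $F_-$ is one annulus with nonseparating core $a$, we say that $F$ \emph{has curve} $a$. A degenerate bypass along a curve $c$ dual to $a$ turns such a fiber into one with curve $c$.

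A \emph{slab from $a$ to $b$} is a tight contact structure on $\Sigma\times I$ whose bottom and top are convex fibers with curves $a$ and $b$. It is a \emph{dual slab} if $a$ and $b$ are dual. We identify slabs which are isotopic through contact structures with convex boundary. This is the same as fixing any adapted boundary foliation and working rel boundary, by (C1) and because the space of dividing sets in the given isotopy class is simply connected \cite[\S2.2]{HT}.

A contact manifold \emph{contains} a slab if there is a contact embedding of the slab which is isotopic to the standard inclusion of a product neighborhood of $\Sigma$. Diffeomorphisms of $\Sigma$ act on slabs and preserve containment among them.

\subsection{Erasing an annulus}
Bypass rotation \cite[\S4]{HKM2}, \cite[Lemma~5.1]{HKM3} is the following statement.

\begin{lemma}[Bypass rotation]\label{rotate}
Let $\alpha,\alpha'$ be disjoint oriented arcs of attachment. Suppose that their first segments run in the same direction along opposite sides of a rectangle in a region, that the other two sides lie in $\Gamma_F$, and that the closed rectangle meets $\alpha\cup\alpha'$ only in these segments. If the rectangle is on the free side of $\alpha$ and $\alpha$ carries a bypass, then $\alpha'$ carries a bypass from the same side of $F$.
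\end{lemma}

The reason is that $\alpha'$ becomes a trivial arc of attachment once the bypass along $\alpha$ is attached, and trivial bypasses always exist \cite{H2}.

Let $P$ be an annular region of a closed convex surface, with boundary $c_0\cup c_1$, and let $Q$ be the region on the other side of $c_1$. A \emph{crossing arc} is an arc of attachment whose first segment crosses $P$ from $c_0$ to $c_1$ and whose second segment does not cut a disk off $Q$. It is \emph{erasing} if it does not end on $\bdry P$. By (C4), a bypass along an erasing arc turns $P$ into a finger of another region. Up to isotopy, it deletes $c_0$ and $c_1$ from the dividing set and changes nothing else.

\begin{lemma}[Erasing Lemma]\label{erase}
Fix $P$ and $c_1$, and suppose that some crossing arc carries a bypass. Then there are bypasses from the same side along
\begin{enumerate}
\item some crossing arc whose second segment does not separate $Q$, and which ends on $c_0$ if $c_0\subset\bdry Q$;
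\item every erasing arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the second segment of the given arc. By Lemma~\ref{rotate} we may replace $\sigma$ by any arc in $Q\setminus\sigma$ which starts next to it on the free side and ends away from the thin rectangle between the first segments. If $\sigma$ separates $Q$, the piece on the free side is not a disk, so it contains such an arc which does not separate $Q$. Once $\sigma$ is nonseparating, one more rotation takes its endpoint to any prescribed component of $\bdry Q$ other than $c_1$. This proves (1). It also shows that if erasing arcs exist, then one of them, say $\alpha$, carries a bypass.

Let $\beta$ be any erasing arc. Slide its initial point along $c_0$ so that the first segments of $\alpha$ and $\beta$ are disjoint. They cut $P$ into two rectangles, one of which is on the free side of $\alpha$. Neither arc returns to $\bdry P$, so Lemma~\ref{rotate} applies if $\alpha\cap\beta=\emptyset$. Otherwise follow $\beta$ until it first meets $\alpha$, and then follow $\alpha$ to its end. A push-off of this path is an erasing arc which is disjoint from $\alpha$, hence carries a bypass, and which meets $\beta$ in fewer points than $\alpha$ does. Now (2) follows by induction.
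\end{proof}

\section{A tool from curve complex theory}

A \emph{zigzag} is a sequence of curves $a_0,\dots,a_k$ in which $a_i$ is dual to $a_{i+1}$ and disjoint from $a_{i+2}$. The proof of the next lemma is a variant of Putman's connectivity trick \cite{P}.

\begin{lemma}\label{zigzag}
For any two ordered pairs $(x,y)$, $(x',y')$ of dual curves there is a zigzag $x,y,\dots,x',y'$ with an even number of terms.
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the ordered pairs of dual curves, where an edge replaces one entry by a curve disjoint from it. Listing the entries along a path gives a zigzag, so it suffices to show that the graph is connected.

Choose curves $c_i$, $i\in\Z/(2g+2)$, so that consecutive ones are dual and all others are disjoint. For instance, lift the sides of a polygon through the branch points of a hyperelliptic cover. By Humphries' theorem \cite[\S4.4]{FM}, the mapping class group is generated by the Dehn twists about $c_1,\dots,c_{2g}$ and one more curve, which is disjoint from $c_1\cup c_2$.

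The vertices $(c_1,c_2)$, $(c_3,c_2)$, $(c_3,c_4)$, $(c_5,c_4),\dots$ lie in one component. Since $2g+2\geq6$, each $c_i$ is disjoint from $c_{i+2}\cup c_{i+3}$. Thus every generator fixes a vertex of this component, and so preserves the component. The group is transitive on vertices, so there is no other component.
\end{proof}

\section{The relative Euler class}

Let $F$ be a convex fiber. Projection along the transverse contact vector field is a bundle map $\xi|_F\to TF$. It is the identity on $\xi\cap TF$, preserves orientation over $F_+$, and reverses it over $F_-$. Foliate the annuli $\overline{F_-}$ by circles, and choose a line field transverse to the circles which equals $\xi\cap TF$ along $\Gamma_F$. Over $F_-$, follow the projection by reflection in this line field. The result is a continuous, nowhere zero bundle map with determinant $\geq0$. Its complex linear part is therefore an isomorphism $\xi|_F\to TF$, well defined up to homotopy.

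The \emph{relative Euler class} $\te_W\in H^2(W,\bdry W;\Z)$ of a slab $W$ is the obstruction to extending the two boundary isomorphisms to an isomorphism $\xi\to T\Sigma$ over $W$. It is additive when $W$ is cut along a convex fiber, and it vanishes if $W$ is $I$-invariant.

Write $\te_W(c)$ for its value on $c\times I$, where $c$ is an oriented nonseparating curve. Realize $c\times I$ by a convex annulus $A$ with efficient Legendrian boundary. We may take the line fields tangent to $\bdry A$, and then the boundary maps preserve the tangent vector of $\bdry A$. Hence (C2) gives
\[
\te_W(c)=\chi(A_+)-\chi(A_-),
\]
which is the formula defining the class in \cite{HKM}.

\begin{lemma}\label{euler}
Let $W$ be a slab from $a$ to $b$. Then $\te_W(c)=0$ if $c$ is disjoint from $a$ and $b$, and $\te_W(c)=\pm1$ if $c$ is disjoint from one of them and dual to the other.
\end{lemma}

\begin{proof}
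In the first case $\Gamma_A$ consists of core circles. In the second it has in addition one $\bdry$-parallel arc.
\end{proof}

Let $W$ be a dual slab, and fix orientations of $a$ and $b$. By Lemma~\ref{euler}, $\te_W$ vanishes on the homology of the complement of $a\cup b$, and
\[
PD(\te_W)=\pm a\pm b.
\]
The coefficient of $a$ is determined by $\te_W(b)$, the \emph{bottom sign} of $W$. The coefficient of $b$ is determined by $\te_W(a)$, the \emph{top sign}.

\begin{lemma}\label{signs}
Let $Z\subset W$ both be dual slabs from $a$ to $b$. If they have the same bottom, they have the same bottom sign. If they have the same top, they have the same top sign.
\end{lemma}

\begin{proof}
In the first case the rest of $W$ is a slab from $b$ to $b$, whose class vanishes on $b$. The second case is symmetric.
\end{proof}

\section{The base case}

\begin{prop}\label{base}
There are at most four slabs from $a$ to $b$ if $a$ and $b$ are dual, and at most five if $a=b$.
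\end{prop}

Let $W$ be such a slab, and let $P_i\subset\Sigma\times\{i\}$ be the negative annuli. We may assume that both lie over a once-punctured torus $T\subset\Sigma$. Since $g\geq2$, there is a nonseparating curve $\delta$ in $\Sigma\setminus T$. Call its two sides \emph{left} and \emph{right}.

Let $E_1\subset\Sigma\times\{1\}$ be a thin collar on the left of $\delta$, together with a finger whose tip just enters $P_1$. Let $E_0\subset\Sigma\times\{0\}$ be a thin collar on the right of $\delta$, together with a finger whose tip just enters $P_0$. Thus $E_i$ is an annulus and $E_i\cap P_i$ is a half-disk. One boundary component of $E_i$ is $\delta\times\{i\}$. The other, $\delta_i$, meets the dividing set twice. We take all four curves to be Legendrian.

Call a properly embedded convex annulus $A$ \emph{admissible} if it is isotopic rel boundary to $E_0\cup(\delta\times I)\cup E_1$.

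\subsection{Cutting along an admissible annulus}\label{sec:cut}
The collars lie on opposite sides of $\delta$, so $E_0\cup(\delta\times I)\cup E_1$ has an orientation which agrees with that of $\Sigma$ on both. By (C2), the relative Euler numbers of $\xi$ on its three pieces are $-1,0,-1$. Hence $\chi(A_+)-\chi(A_-)=-2$, whereas two dividing arcs running from $\delta_0$ to $\delta_1$ would give $0$. So $\Gamma_A$ consists of one $\bdry$-parallel arc at each end and some number $n$ of core circles.

Cut $W$ along $A$ and round the edges. We obtain a handlebody $H\cong S\times I$, where $S$ is $\Sigma$ cut along $\delta$. Its boundary contains a left copy $A_L$ and a right copy $A_R$ of $A$. We find $\Gamma_{\bdry H}$ from (C3), taking signs with respect to the boundary orientation.

Along the right copy of $\delta_1$ there are two half-disks: the fingertip $E_1\cap P_1$ and the upper half-disk of $A_R$. They have opposite signs, since otherwise they would be joined into a disk region, contrary to (C2). Their arcs therefore close up to a curve parallel to $\delta$. The upper half-disk of $A_L$ has the sign opposite to that of $A_R$, which is the sign of $P_1$. So it fills the notch that the finger has cut out of $P_1$. The same happens at the bottom, with left and right exchanged. Thus $\Gamma_{\bdry H}$ consists of the following curves.
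\begin{itemize}
\item The boundaries of two annuli, still called $P_0$ and $P_1$, with cores $a\times\{0\}$ and $b\times\{1\}$. The upper dividing arc $\ell_0$ of $A_L$ is part of $\bdry P_1$.
\item The \emph{left curves} $\ell_1,\dots,\ell_{n+1}$, parallel to the left copy of $\delta$ and numbered from the top. The first $n$ lie in $A_L$, and $\ell_{n+1}$ contains the lower dividing arc of $A_L$.
\item The $n+1$ \emph{right curves}, parallel to the right copy of $\delta$.
\end{itemize}
The large regions at the top and bottom of $H$ have opposite signs, so $n$ is even.

\subsection{Removing the closed curves}

\begin{lemma}\label{annulus}
There is an admissible annulus with $n=0$.
\end{lemma}

\begin{proof}
Suppose $n\geq2$. We shall lower $n$ by two.

Push $\bdry H$ inward, as many times as possible, across a bypass whose arc misses $A_L$ and which erases an annulus between two adjacent right curves. We obtain a handlebody $H'\subset H$ with $A_L\subset\bdry H'$. Up to an isotopy away from $A_L$, its dividing set is that of $H$ with some right curves deleted. Let $r_1,\dots,r_m$ be the remaining ones, numbered from the top. Here $m$ is odd.

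An arc in $S\setminus T$ joining the two components of $\bdry S$ gives a convex compressing disk $D$ of $H'$. Its boundary meets the dividing set once on each of the curves
\[
\ell_1,\dots,\ell_n,\ \ell_{n+1},\ r_m,\dots,r_1,
\]
in this cyclic order, and nowhere else. These are at least four points, so $\Gamma_D$ has at least two $\bdry$-parallel arcs. Two such arcs cannot straddle consecutive points, since they would share an endpoint.

Suppose $m\geq3$ and some $r_i$ is straddled. The resulting bypass has an erasing arc, which starts on a neighboring right curve and crosses $r_i$. There is also an erasing arc which starts in this way and misses $A_L$: let it end on the next right curve, or on $\bdry P_1$ if $i=1$, or on $\bdry P_0$ if $i=m$. By Lemma~\ref{erase}(2) this arc carries a bypass, contrary to the choice of $H'$.

Apart from $\ell_1,\dots,\ell_n$, the only curves which can be straddled are therefore $\ell_{n+1}$ and, when $m=1$, the curve $r_1$. These two are consecutive. Hence some $\ell_j$ with $1\leq j\leq n$ is straddled.

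The resulting bypass has an erasing arc which starts on $\ell_{j+1}$ and crosses $\ell_j$. By Lemma~\ref{erase}(2), we may replace this arc by one which lies in $A_L$ and meets $\ell_{j+1},\ell_j,\ell_{j-1}$ in turn. We now have a bypass for $A$ in $W$. Its arc meets three different components of $\Gamma_A$, and since $n\geq2$, two consecutive ones are closed. Pushing $A$ across the bypass removes two closed curves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base}]
Take an admissible annulus with $n=0$. The signs of its half-disks were determined in Section~\ref{sec:cut}, so its dividing set does not depend on $W$. By (C1) we may assume that all slabs from $a$ to $b$ agree near $\bdry W\cup A$. It remains to bound the number of tight structures on $H$, which now has one left curve and one right curve.

Present $S$ as a disk with bands so that each of $a$ and $b$ runs once over one band and misses the others. The band is the same if $a=b$, and different if $a$ and $b$ are dual. The products of the cocores with $I$ are disks which cut $H$ into a ball. By (C1) and (C6), the dividing sets of these disks determine the contact structure.

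The boundary of each disk meets $\Gamma_{\bdry H}$ in two points on $\bdry S\times I$, and in two more for each of $P_0,P_1$ that it crosses. A disk with $2$, $4$ or $6$ such points has respectively $1$, $2$ or $5$ dividing sets without closed curves. This gives at most $2\cdot2$ structures if $a$ and $b$ are dual, and at most $5$ if $a=b$.
\end{proof}

\section{Classification on $\Sigma\times I$}

\subsection{Finding a dual slab}

\begin{prop}\label{find}
Every slab from $a$ to $b\neq a$ contains a dual slab. So does every extremal tight contact structure on a bundle $M$ with pseudo-Anosov monodromy.
\end{prop}

\begin{proof}
The \emph{complexity} of a convex fiber is the pair consisting of the number of its negative annuli and the number of separating ones, ordered lexicographically. The two ends of a slab have the least possible complexity. In $M$, cut along a convex fiber of least complexity, and recall that a pseudo-Anosov map preserves no multicurve. In both cases we have a product $\Sigma\times I$ whose ends have least complexity and have nonisotopic dividing sets $\Gamma_0,\Gamma_1$.

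Multicurves are determined by their intersection numbers \cite[Expos\'e~4]{FLP}, so $|d\cap\Gamma_0|\neq|d\cap\Gamma_1|$ for some curve $d$. Take a nonseparating curve $d'$ with $|d'\cap d|>0$, and apply $N$ Dehn twists about $d$ to it. By \cite[Proposition~3.4]{FM}, the resulting nonseparating curve $c$ satisfies
\[
|c\cap\Gamma_i|=N\,|d'\cap d|\,|d\cap\Gamma_i|+O(1).
\]
For large $N$ these two numbers differ by at least $4$. The Imbalance Principle then gives a nondegenerate bypass on one end $F$, along a subarc of an efficient copy of $c$. By efficiency this is a crossing arc for some negative annulus $P$. We use the notation $c_0,c_1,Q$ of Lemma~\ref{erase}.

If $\bdry Q\not\subset\bdry P$, then an erasing arc exists, and Lemma~\ref{erase}(2) lowers the complexity. So $\bdry Q\subset\bdry P$. Attach the bypass given by Lemma~\ref{erase}(1). By (C4) it replaces $P$ by an annulus whose core is the second segment, closed up by an arc in $P$.

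If $\bdry Q=c_1$, then $P$ separates and the new core does not, which again lowers the complexity. Hence $\bdry Q=\bdry P$, and $P$ is the only negative annulus. The second segment runs from $c_1$ to $c_0$, so the new core is dual to that of $P$. The bypass layer is a dual slab.
\end{proof}

Eliashberg and Thurston \cite{ET} proved that a smooth cooriented taut foliation of a closed oriented 3-manifold other than $S^2\times S^1$ can be $C^0$-approximated by contact structures, and that all contact structures sufficiently close to it are universally tight. Apply this to a fibration with pseudo-Anosov monodromy. The approximating structures are homotopic to the tangent field of the fibers, so they are extremal. By Proposition~\ref{find}, and because the fiber is $\pi_1$-injective, \emph{there is a universally tight dual slab}. We fix one and call it $U$.

\subsection{One basic slice contains all the others}
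Let $a$ and $b$ be dual. On a fiber with curve $b$, the curve $a$ is a degenerate arc of attachment in two ways, according to which of its two points on the dividing set is straddled. The layer obtained by attaching either bypass from below is a \emph{basic slice} from $a$ to $b$. By (C4) there are at most two of these.

\begin{lemma}\label{step}
Let $W$ be a slab from $a$ to $b$. If $c$ is disjoint from $a$ and dual to $b$, then $W$ contains a basic slice from $c$ to $b$. If $c$ is disjoint from $b$ and dual to $a$, then $W$ contains a slab from $a$ to $c$.
\end{lemma}

\begin{proof}
The Imbalance Principle, applied to $c\times I$, gives a degenerate bypass along $c$. It is attached to the top in the first case and to the bottom in the second.
\end{proof}

\begin{prop}[Freedom of choice]\label{freedom}
For dual curves $a,b$ there are exactly two basic slices from $a$ to $b$. They have opposite bottom signs and opposite top signs. Every dual slab contains disjoint copies of any given finite sequence of basic slices, stacked in the given order.
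\end{prop}

\begin{proof}
Let $W$ be a dual slab from $a_0$ to $a_1$, and choose a zigzag $a_0,a_1,\dots,a,b$ as in Lemma~\ref{zigzag}. Lemma~\ref{step} gives nested slabs from $a_2$ to $a_1$, from $a_2$ to $a_3$, from $a_4$ to $a_3$, and so on, ending with a slab from $a$ to $b$. One more application, with $c=a$, shows that $W$ contains a basic slice $B$ from $a$ to $b$. In particular $B$ is tight.

There are diffeomorphisms $\phi$ of $\Sigma$ which interchange $a$ and $b$. Any such $\phi$ preserves the algebraic intersection number, so $\phi^2$ reverses the orientations of both curves. Hence both signs of $\phi^2B$ are opposite to those of $B$, and $\phi^2B$ is the other basic slice from $a$ to $b$. Taking $W=U$ proves the first two assertions. It follows that diffeomorphisms act transitively on basic slices.

By the first paragraph, $B$ itself contains a basic slice from $b$ to $a$. This is $\phi B$ for some $\phi$ which interchanges $a$ and $b$. Therefore
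\[
W\supset B\supset\phi B\supset\phi^2B.
\]
Since $a$ and $b$ were arbitrary, $W$ contains every basic slice.

In particular $W$ contains a fiber whose curve is dual to both $a_0$ and $a_1$. This fiber cuts $W$ into two dual slabs, and the last assertion follows by induction.
\end{proof}

\begin{cor}\label{dual}
A dual slab from $a$ to $b$ is determined by its two signs.
\end{cor}

\begin{proof}
Choose two basic slices from $a$ to $b$ in $U$, one below the other, and take the slab from the bottom of the first to the top of the second. By Lemma~\ref{signs}, all four pairs of signs occur in this way. By Proposition~\ref{base}, there are no further slabs.
\end{proof}

\subsection{Proof of Theorem~\ref{product}}\label{sec:product}
This subsection is not needed for Theorem~\ref{bundle}. Fix a zigzag $\gamma_0=a_0,a_1,\dots,a_k=\gamma_1$. Repeating the first two terms if necessary, we may assume $k\geq3$.

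\medskip\noindent
{\it Upper bound.} If $\gamma_0=\gamma_1$, use Proposition~\ref{base}. Otherwise fix a basic slice $B$. Inside it fix a basic slice from $a_0$ to $a_1$ below a basic slice from $a_{k-1}$ to $a_k$, and let $X$ be the slab between them. By Propositions~\ref{find} and~\ref{freedom}, every slab from $\gamma_0$ to $\gamma_1$ contains $B$. So it has the form $Y_0\cup X\cup Y_1$, where $Y_0$ and $Y_1$ are dual slabs. Lemma~\ref{signs} determines the top sign of $Y_0$ and the bottom sign of $Y_1$. Corollary~\ref{dual} leaves at most four possibilities.

\medskip\noindent
{\it Lower bound.} Use Proposition~\ref{freedom} to find the following in $U$, from bottom to top:
\begin{itemize}
\item a fiber $F$ with curve $a_{k-1}$;
\item a basic slice $Z_1$ from $a_0$ to $a_1$;
\item fibers with curves $a_2,\dots,a_{k-2}$;
\item a basic slice $Z_k$ from $a_{k-1}$ to $a_k$;
\item a fiber $F'$ with curve $a_1$.
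\end{itemize}
Let $W$ be the slab from the bottom of $Z_1$ to the top of $Z_k$. There are four choices for the pair $(Z_1,Z_k)$.

By Lemma~\ref{signs}, all slabs from $a_0$ to $a_1$ which lie in $W$ and share its bottom have the same bottom sign, namely that of the slab from the bottom of $W$ to $F'$. So $W$ determines the bottom sign of $Z_1$. Using $F$, we see that it also determines the top sign of $Z_k$. The four slabs are therefore distinct.

If $\gamma_0=\gamma_1$, the $I$-invariant slab is a fifth. Indeed, it is preserved by a diffeomorphism which reverses $a_0$ and $a_1$. None of the four is, because such a diffeomorphism changes the bottom sign of $Z_1$.

Every slab from $\gamma_0$ to $\gamma_1$ has now been found inside $U$, the $I$-invariant one as a neighborhood of a fiber. Hence all are universally tight.

\medskip\noindent
{\it Euler classes.} The chosen fibers cut $W$ into dual slabs $Z_1,\dots,Z_k$ with $PD(\te_{Z_i})=\pm a_{i-1}\pm a_i$. By Lemma~\ref{euler}, the class of $Z_i\cup Z_{i+1}$ vanishes on $a_{i-1}$. This forces the two terms $\pm a_i$ to cancel. Thus $PD(\te_W)=\pm\gamma_0\pm\gamma_1$. The coefficients are given by the bottom sign of $Z_1$ and the top sign of $Z_k$, so each combination occurs once. \qed

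\section{Classification on fibered hyperbolic 3-manifolds}

\begin{proof}[Proof of Theorem~\ref{bundle}]
Write $M=\Sigma\times I/(x,1)\sim(f(x),0)$. Fix a basic slice $B$, say from $a$ to $b$. By Proposition~\ref{freedom}, $B$ contains a copy of $fB$ below a copy of $B$. Fix these copies, and let $X$ be the slab between them.

Let $\xi$ be an extremal tight contact structure on $M$. By Propositions~\ref{find} and~\ref{freedom}, it contains $B$. After an isotopy, $\xi$ agrees with $B$ on a fixed product neighborhood of a fiber, and in particular on $X$.

The complement $Y$ of $X$ in $M$ is a slab from $a$ to $b$. It begins with the upper copy, which is $B$. It ends with the lower copy seen through the monodromy, which is $f^{-1}(fB)=B$. By Lemma~\ref{signs}, $Y$ has the same two signs as $B$, so $Y=B$ by Corollary~\ref{dual}. Thus $\xi$ is isotopic to the fixed contact structure $X\cup B$. This proves uniqueness.

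As noted after Proposition~\ref{find}, there are contact structures arbitrarily $C^0$-close to the fibration, and all sufficiently close ones are extremal and universally tight. This gives existence, universal tightness and the assertion about perturbations.

Finally, write both $f$ and $f^{-1}$ as products of right-handed Dehn twists about nonseparating curves, which is possible because $\Sigma$ is closed. The two products define a Lefschetz fibration over $S^2$, in which $M$ is the oriented boundary of the part lying over a hemisphere. Since $g\geq2$, the total space has a symplectic form $\omega$ which is positive on the fibers \cite[Theorem~10.2.18]{GS}. Then $\omega$ is positive on every plane field of $M$ close enough to the fibration, so we have a weak filling. For the opposite coorientation use $-\omega$.
\end{proof}

\end{document}
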